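\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\mC}{\mathbb{C}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\mQ}{\mathbb{Q}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\mD}{\mathbb{D}}
\newcommand{\mT}{\mathbb{T}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{The matching problem is generically solvable below $C^2$}
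\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Jordan curve admits a matching pair if two non-constant analytic functions, one defined on each side of it, have complex conjugate boundary values. For a smooth curve, this means that the double layer operator is not injective. The examples in the literature are rational lemniscates and curves with almost no tangents. We prove that for every $0<\alpha<1$, the curves in an open dense subset of the space of $C^{1,\alpha}$ Jordan curves admit matching pairs. The threshold is sharp: from $C^{1,1}$ on, such curves form a meager set. On a generic $C^{1,\alpha}$ curve the critical H\"older exponent of matching pairs is $(1-\alpha)/2$, and the double layer operator is injective on the energy space but has infinite-dimensional kernel on $L^2$. The main step is to show that a generic Hankel operator between suitable H\"older spaces is surjective. We also solve the matching problem for Weierstrass curves and for Gaussian random curves.
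\end{abstract}

\maketitle

\section{Introduction}

A Jordan curve $\Gamma\subset\mC$ splits the Riemann sphere into a bounded domain $\Omega$ and a domain $\Omega^*$ containing $\infty$. We write $A(\Omega)$ and $A(\Omega^*)$ for the functions analytic in these domains and continuous up to $\Gamma$, those in $A(\Omega^*)$ being normalized to vanish at $\infty$. Ebenfelt, Khavinson and Shapiro \cite{EKS} posed the following problem.

\begin{problem}[Matching Problem]
For which curves $\Gamma$ are there non-constant $f\in A(\Omega)$ and $g\in A(\Omega^*)$ with $f=\overline g$ on $\Gamma$?
\end{problem}

As in \cite{LPY}, we then call $(f,g)$ a \emph{matching pair} and say that $\Gamma$ is \emph{MP-solvable}. The problem comes from potential theory. If $\Gamma$ has a $C^{1,\alpha}$ parametrization $\gamma$, then it is MP-solvable exactly when the double layer (or Neumann--Poincar\'e) operator
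$$
K_\gamma u(s):=\frac1\pi\int_0^{2\pi}u(t)\,\Im\frac{\gamma'(t)}{\gamma(t)-\gamma(s)}\,dt
$$
annihilates a non-zero continuous function. See \cite[Theorem 1.20]{EKS} and Lemma \ref{matching} below.

Two families of MP-solvable curves appear in the literature. The first is due to Melnikov \cite[Theorem 2.1]{EKS}.

\begin{example}[Melnikov]
Assume that $\Gamma=\{|r|=1\}$, where $r$ is a rational function with all its zeros in $\Omega$, all its poles in $\Omega^*$, and $r(\infty)=\infty$. Then $(r,1/r)$ is a matching pair.
\end{example}

The second was found by Lazebnik, Paris\'e and Younsi \cite{LPY}. Combining theorems of Browder--Wermer \cite{BW} and Bishop--Carleson--Garnett--Jones \cite{BCGJ}, they showed that $\Gamma$ is MP-solvable whenever its tangent points have zero length. No such curve is rectifiable. In the other direction, non-circular ellipses are not MP-solvable \cite[Theorem 3.21]{EKS}, and neither are convex polygons \cite{LPY}.

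These results suggest that matching pairs are common on fractal curves and are an algebraic accident on smooth ones. Indeed, \cite{EKS} asks how much regularity a matching pair forces, and \cite[Section 7]{LPY} asks whether sufficiently regular MP-solvable curves are all lemniscates. Behind both questions lies the following one.

\begin{question}\label{mainq}
At what degree of smoothness does MP-solvability stop being typical?
\end{question}

Our main result is that this happens at two derivatives, far beyond the existence of tangents. For an integer $n\ge1$ and $0<\alpha\le1$, let $\cJ^{n,\alpha}$ be the set of injective, positively oriented maps $\gamma:\mR/2\pi\mZ\to\mC$ of class $C^{n,\alpha}$ whose derivative does not vanish. It is an open subset of the Banach space $C^{n,\alpha}$, and we give it the norm topology.

\begin{theorem}\label{mainthm}
Let $n\geq 1$ and $0<\alpha\le 1$.
\begin{enumerate}[\normalfont(i)]
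\item If $n+\alpha<2$, the MP-solvable curves contain an open dense subset of $\cJ^{n,\alpha}$.
\item If $n+\alpha\ge2$, the MP-solvable curves form a meager subset of $\cJ^{n,\alpha}$.
\end{enumerate}
\end{theorem}

Thus for $\alpha<1$ every $C^{1,\alpha}$ curve, an ellipse for instance, is a limit of curves that remain MP-solvable under \emph{all} small $C^{1,\alpha}$ perturbations. We can also say how regular the matching pairs are. Below, $C^\beta$ and $W^\beta$ are the H\"older and $L^2$ Sobolev spaces of order $\beta$ on the circle.

\begin{theorem}\label{mainthm2}
Let $0<\alpha<1$.
\begin{enumerate}[\normalfont(i)]
\item Let $0<\beta<(1-\alpha)/2$. There is an open dense set $\cU_\beta\subset\cJ^{1,\alpha}$ such that for $\gamma\in\cU_\beta$, the operator $K_\gamma:C^\beta\to C^{\alpha+\beta}$ has infinite-dimensional kernel and range of finite codimension. In particular, $\gamma$ has infinitely many linearly independent matching pairs of class $C^\beta$.
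\item For all $\gamma\in\cJ^{1,\alpha}$ outside a meager set, $K_\gamma$ is injective on $W^{(1-\alpha)/2}$. In particular, $\gamma$ has no matching pair of class $C^\beta$ with $\beta>(1-\alpha)/2$.
\end{enumerate}
\end{theorem}

By (ii), a generic curve in $\cU_\beta$ is not one of Melnikov's lemniscates. So the question in \cite[Section 7]{LPY} has a negative answer in every class $C^{1,\alpha}$ with $\alpha<1$.

The spectral theory of $K_\gamma$ is usually developed in the energy space $W^{1/2}$. The adjoint $K_\gamma^*$ is self-adjoint for an inner product on the dual space, so its eigenfunctions are complete there \cite{KPS,AKMP1}. Theorem \ref{mainthm2} shows that the situation in $L^2$ is typically very different.

\begin{corollary}\label{mainc}
Let $0<\alpha<1$. For all $\gamma\in\cJ^{1,\alpha}$ outside a meager set, $K_\gamma$ is injective on $W^{1/2}$ and has infinite-dimensional kernel on $L^2$. Moreover, the closed span of all root vectors of $K_\gamma^*$ in $L^2$ has infinite codimension.
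\end{corollary}

Our last result gives concrete examples, and shows that solvability is also typical in the sense of probability. Given coefficients $c_n$, define $G$ in $\{|z|>1\}$ by
\begin{equation}\label{G}
G(z)=z+O(1/z),\qquad \log G'(z)=\sum_{n\ge2}c_nz^{-n},
\end{equation}
and put $\gamma(t):=G(e^{it})$. In the cases below $G'$ is continuous up to the circle, and $\gamma$ is a Jordan curve as soon as $\sup|G'-1|<2/\pi$.

\begin{theorem}\label{examples}
Let $0<\alpha<1$ and $0<\beta<(1-\alpha)/2$.
\begin{enumerate}[\normalfont(i)]
\item Let $c_n=n^{-\alpha}$ for $n=q,q^2,q^3,\dots$ and $c_n=0$ otherwise. If the integer $q$ is large enough, then $\gamma\in\cU_\beta$.
\item Let $c_n=c\,n^{-1/2-\alpha}Z_n$, where $c>0$ and the $Z_n$ are independent standard complex Gaussian variables. Almost surely on the event that $\gamma$ is a Jordan curve, $\gamma$ has infinitely many linearly independent matching pairs of class $C^\beta$.
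\end{enumerate}
\end{theorem}

The probability of the event in (ii) tends to $1$ as $c\to0$. When $\alpha=1/2$, the tangent angle of this random curve is a multiple of a Brownian bridge plus a smooth function.

We now outline the proofs. Up to a compact error, $K_\gamma$ is a Hankel operator whose symbol is determined by the tangent angle. Surjectivity is an open condition, and a surjective Hankel operator has infinite-dimensional kernel. Index theory passes this kernel on to $K_\gamma$. The main task is therefore to show that surjective Hankel operators are dense when $\alpha+2\beta<1$.

Kernels of Hankel operators correspond to noncyclic vectors for the backward shift. In $H^2$ these vectors form a meager set containing no infinite lacunary series \cite{DSS}. Other spaces are known to behave differently; see \cite{Ab,ARR} and the related constructions in \cite{HRS}. Our density proof adapts three ideas from elsewhere: rank-one perturbations, as in \cite{SW}; the Sarason function \cite{AHMR}; and Donaldson's method of perturbing on one sparse set at a time \cite{Do}. The non-existence results are simpler and use Schiffer's variation. Shape perturbations were used in \cite{AKMP2} to prove that the non-zero eigenvalues are generically simple.

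The paper is organized as follows. Section \ref{sec2} collects preliminaries, and Section \ref{sec3} reduces the matching problem to Hankel operators. The existence parts of Theorems \ref{mainthm} and \ref{mainthm2} are proved in Section \ref{sec4}. The non-existence parts and Corollary \ref{mainc} are proved in Section \ref{sec5}. Section \ref{sec6} treats the examples, and Section \ref{sec7} lists some open problems.

\section{Preliminaries}\label{sec2}

\subsection{Notation}

We identify the unit circle $\mT$ with $\mR/2\pi\mZ$, write $|s-t|$ for the distance there, and write $\hat u(n)$ for Fourier coefficients. Functions on $\mT$ are real-valued unless the context says otherwise. The space $W^\beta$ has norm $(\sum(1+|n|)^{2\beta}|\hat u(n)|^2)^{1/2}$. For $0<\beta<1$, its square dominates a multiple of $\iint|u(s)-u(t)|^2|s-t|^{-1-2\beta}\,ds\,dt$.

On the unit disk $\mD$ we use normalized area measure $dA$, and we set
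$$
d(z):=1-|z|^2,\qquad \phi_a(z):=\frac{a-z}{1-\bar az},\qquad \rho_a(z):=d(\phi_a(z))=\frac{d(a)d(z)}{|1-\bar az|^2}.
$$
The number $\rho_a(z)\le 1$ decreases to $0$ as the hyperbolic distance from $a$ to $z$ increases. The disk $D_a:=\{|z-a|<d(a)/4\}$ has measure $d(a)^2/16$, and $d(a)/2\le d\le 2d(a)$ on it. The letter $C$ denotes constants that may change from line to line.

\subsection{Spaces of analytic functions}

Let $L^\infty_s$ be the space of measurable functions on $\mD$ with $\|e\|_{(s)}:=\operatorname{ess\,sup}|e|/d^s<\infty$. For $0<\beta<1$, let $X_\beta$ consist of the analytic functions in $L^\infty_{\beta-1}$, and let $Y_\beta$ consist of the analytic $y$ with $y(0)=0$ and $y'\in X_\beta$. By the Hardy--Littlewood theorem, $y'\in X_\beta$ if and only if $y$ is H\"older continuous of order $\beta$ on $\overline\mD$.

The Bergman space $A^2_\alpha$ consists of the analytic functions with $\|k\|^2:=\int|k|^2d^\alpha\,dA<\infty$. On it we consider the functionals and the maps
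$$
E_a(l):=d(a)^{1+\alpha/2}l(a),\qquad V_al:=(l\circ\phi_a)\,\Big(\frac{d(a)}{(1-\bar az)^2}\Big)^{1+\alpha/2}.
$$
We have $|E_z(V_al)|=|E_{\phi_a(z)}(l)|$. Hence $V_a$ is an isometry and $\|E_a\|=\|E_0\|$ for all $a$.

If $1<q<p$ and $\Lambda\subset\mD$ is separated in the hyperbolic metric, then
\begin{equation}\label{FR}
\int\frac{d(z)^{q-2}}{|1-\bar wz|^p}\,dA(z)\le Cd(w)^{q-p},\qquad
\sum_{a\in\Lambda}\frac{d(a)^q}{|1-\bar aw|^p}\le Cd(w)^{q-p}.
\end{equation}
The first bound is \cite[Theorem 1.7]{HKZ}, and the second follows by comparing the sum with the integral. We also need a standard atomic decomposition \cite{CR}.

\begin{lemma}\label{atoms}
Let $0<\sigma<1$. There are a separated set $\Lambda\subset\mD$ and a constant $C_0$ such that for every $e\in L^\infty_{\sigma-1}$ one can find numbers $|\lambda_a|\le C_0\|e\|_{(\sigma-1)}$ with
$$
\int el\,dA=\sum_{a\in\Lambda}\lambda_a\,d(a)^{1+\sigma}l(a)\qquad\text{for all polynomials }l.
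$$
\end{lemma}

\begin{proof}
Let $\Lambda$ be a maximal $r$-separated set, with $r$ small. If $z$ is within hyperbolic distance $r$ of $a$, Cauchy's estimate gives $|l(z)-l(a)|\le Crd(z)^{-2}\int_{D_z}|l|\,dA$. Integrating, we get
$$
\int|l|d^{\sigma-1}\,dA\le C\sum_{a\in\Lambda}|l(a)|d(a)^{1+\sigma}+Cr\int|l|d^{\sigma-1}\,dA .
$$
For small $r$ the last term can be absorbed on the left. The Hahn--Banach theorem in $\ell^1(\Lambda)$ finishes the proof.
\end{proof}

\subsection{Hankel operators}

For $\mu\in L^\infty_\alpha$, define
$$
B_\mu(k,l):=\int\mu kl\,dA,\qquad
H_\mu k(w):=\sum_{m\ge1}B_\mu(k,z^{m-1})w^m=\int\frac{w\,\mu(z)k(z)}{1-zw}\,dA(z).
$$
The symmetric bilinear form $B_\mu$ is bounded on $A^2_\alpha$. If $\sigma:=\alpha+\beta<1$, then \eqref{FR} shows that $H_\mu:X_\beta\to Y_\sigma$ has norm at most $C\|\mu\|_{(\alpha)}$. Both $B_\mu$ and $H_\mu$ depend only on the moments $\int\mu z^p\,dA$.

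If $y\in Y_\sigma$, then $e(z):=y'(\bar z)$ belongs to $L^\infty_{\sigma-1}$, and $\int ez^{m-1}\,dA$ is the $m$th Taylor coefficient of $y$. Consequently
\begin{equation}\label{weak}
H_\mu k=y\quad\iff\quad B_\mu(k,l)=\int el\,dA\ \text{ for all polynomials }l.
\end{equation}

\begin{lemma}\label{symbols}
Let $0<\alpha\le1$. There is a bounded real-linear map $\theta\mapsto\mu_\theta$ from the real functions in $C^{0,\alpha}$ to $L^\infty_\alpha$ such that
\begin{equation}\label{moments}
\int\mu_\theta z^p\,dA=\frac{\hat\theta(-p-2)}{p+2}\qquad(p\ge0).
\end{equation}
If $\alpha<1$, then every $\nu\in L^\infty_\alpha$ has the same moments as $\mu_\theta$ for some real $\theta$ with $\|\theta\|_{C^\alpha}\le C\|\nu\|_{(\alpha)}$.
\end{lemma}

\begin{proof}
Put
$$
\mu_\theta(z):=\frac{d(z)^2}2\sum_{p\ge0}(p+1)(p+3)\hat\theta(-p-2)\bar z^p
=\frac{d(z)^2}{4\pi}\int\theta(t)\frac{e^{2it}(3-\bar ze^{it})}{(1-\bar ze^{it})^3}\,dt .
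$$
Since $\int d^2|z|^{2p}\,dA=2/((p+1)(p+2)(p+3))$, this satisfies \eqref{moments}. The kernel has mean zero, so we may subtract $\theta(\arg z)$ from $\theta(t)$. This gives
$$
|\mu_\theta|\le C\|\theta\|_{C^{0,\alpha}}\,d^2\int_{\mR}|t|^\alpha(d+|t|)^{-3}\,dt\le C\|\theta\|_{C^{0,\alpha}}\,d^\alpha .
$$
Given $\nu$, take $\theta(t):=2\Re\Theta(e^{-it})$, where
$$
\Theta(w):=\sum_{p\ge0}(p+2)w^{p+2}\int\nu z^p\,dA=\int\nu(z)\frac{w^2(2-zw)}{(1-zw)^2}\,dA(z).
$$
By \eqref{FR}, $|\Theta'|\le C\|\nu\|_{(\alpha)}d^{\alpha-1}$, and the claim follows.
\end{proof}

We write $B_\theta$ and $H_\theta$ for the form and the operator associated with $\mu_\theta$.

\subsection{Weakly singular kernels}

A continuous, real, symmetric function $N$ on $\mT^2$ has \emph{order} $\kappa>0$ if $\partial_tN$ and $\partial_s\partial_tN$ exist and are continuous off the diagonal, with
$$
|\partial_tN|\le C|s-t|^{\kappa-1},\qquad|\partial_s\partial_tN|\le C|s-t|^{\kappa-2}.
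$$
It then has every smaller order too. Put $I_Nu(s):=\frac1\pi\int u(t)\,\partial_tN(s,t)\,dt$. This operator is bounded on $L^2$ and on continuous functions, and $I_N1=0$.

\begin{lemma}\label{kernels}
Let $N$ have order $\kappa$.
\begin{enumerate}[\normalfont(i)]
\item If $\beta>0$ and $\kappa+\beta<1$, then $I_N:C^\beta\to C^{\kappa+\beta}$ is bounded.
\item For smooth $u_1,u_2$,
$$
\int u_1'\,I_Nu_2\,ds=\frac1{2\pi}\iint(u_1(s)-u_1(t))(u_2(s)-u_2(t))\,\partial_s\partial_tN\,ds\,dt .
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h:=|s-s'|$. Since $I_N1=0$,
$$
\pi(I_Nu(s)-I_Nu(s'))=\int(u(t)-u(s))(\partial_tN(s,t)-\partial_tN(s',t))\,dt.
$$
The region $|t-s|\le2h$ contributes $O(h^\beta h^\kappa)$. The rest contributes $O(h\int_h^\infty x^{\beta+\kappa-2}dx)$, which is $O(h^{\kappa+\beta})$. This proves (i).

For (ii), integrate by parts in $s$ and then in $t$ on the right. There are no boundary terms, because the product of the two differences is $O(|s-t|^2)$. By the symmetry of $N$, the result is $-\frac1\pi\iint u_1'(s)u_2'(t)N\,ds\,dt$, and this equals the left side.
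\end{proof}

\section{Matching problem and Hankel operators}\label{sec3}

Throughout this section $\gamma\in\cJ^{1,\alpha}$ with $0<\alpha\le1$. We begin by recalling from \cite{EKS} the link between matching pairs and $K_\gamma$.

\begin{lemma}\label{matching}
If $(f,g)$ is a matching pair, then $u:=2\Re f\circ\gamma$ is a non-zero element of $\ker K_\gamma$. Conversely, every non-zero real $u\in C^\beta\cap\ker K_\gamma$, $0<\beta<1$, arises in this way from a matching pair of class $C^\beta$.
\end{lemma}

\begin{proof}
For continuous real $u$, let $F(z):=\frac1{2\pi i}\int u\gamma'/(\gamma-z)\,dt$. The real part of $F$ is a double layer potential. Its interior and exterior boundary values are $\frac12(u+K_\gamma u)$ and $\frac12(-u+K_\gamma u)$.

If $(f,g)$ is a matching pair, then $u=(f+g)\circ\gamma$, so $F=f$ in $\Omega$. Hence $\frac12u=\frac12(u+K_\gamma u)$, that is, $K_\gamma u=0$. Also $u\ne0$, since $f$ is not constant.

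If $u\in C^\beta$, the Plemelj--Privalov theorem \cite{Mu} shows that $f:=F|_\Omega$ and $g:=-F|_{\Omega^*}$ are of class $C^\beta$ up to $\Gamma$, with $(f+g)\circ\gamma=u$. Thus $\Im f=-\Im g$ on $\Gamma$, and $(f-\bar g)\circ\gamma=K_\gamma u$. Suppose $K_\gamma u=0$. If $f$ or $g$ were constant, both would vanish because $g(\infty)=0$, and then $u=0$.
\end{proof}

The function $(\gamma(t)-\gamma(s))/(e^{it}-e^{is})$ is continuous, symmetric and non-vanishing on $\mT^2$. Its winding number along the diagonal is $0$, by the theorem of turning tangents. By symmetry its winding number in each variable is $0$ as well, so it has a continuous symmetric logarithm $L(s,t)$. We have
$$
K_\gamma u=\hat u(0)+I_{\Im L}u .
$$
The \emph{tangent angle} of $\gamma$ is $\theta(t):=\Im L(t,t)$. It belongs to $C^{0,\alpha}$ and satisfies $\arg\gamma'(t)=t+\pi/2+\theta(t)$. Let $v$ be a periodic primitive of $\theta-\hat\theta(0)$, and put
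$$
N_\theta(s,t):=\frac{v(t)-v(s)}2\cot\frac{t-s}2,\qquad T:=I_{N_\theta}.
$$

\begin{lemma}\label{decomp}
The kernel $N_\theta$ has order $\alpha$, and $\Im L-N_\theta$ has order $2\alpha$.
\end{lemma}

\begin{proof}
Only small values of $h:=t-s$ matter. Let $\ell$ be a local branch of $\log\gamma'$, and let $\ell_*$ and $\theta_*$ be the averages of $\ell$ and $\theta$ between $s$ and $t$. Then
$$
\partial_t\theta_*=\frac{\theta(t)-\theta_*}h=O(|h|^{\alpha-1}),\qquad
\partial_s\partial_t\theta_*=\frac{\theta(s)+\theta(t)-2\theta_*}{h^2}=O(|h|^{\alpha-2}).
$$
Up to a constant, $N_\theta-\theta_*$ equals $(v(t)-v(s))(\frac12\cot\frac h2-\frac1h)$. Its derivatives $\partial_t$ and $\partial_s\partial_t$ are $O(|h|)$ and $O(1)$ respectively. This proves the first assertion, and lets us replace $N_\theta$ by $\theta_*$ in the second.

Expanding the exponential about $\ell_*$ gives $\gamma(t)-\gamma(s)=\int_s^te^\ell=he^{\ell_*}(1+O(|h|^{2\alpha}))$. Therefore
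\begin{align*}
\partial_t\Im L&=\Im\frac{\gamma'(t)}{\gamma(t)-\gamma(s)}-\frac12=\frac{\Im(\ell(t)-\ell_*)}h-\frac12+O(|h|^{2\alpha-1}),\\
\partial_s\partial_t\Im L&=\Im\frac{\gamma'(s)\gamma'(t)}{(\gamma(t)-\gamma(s))^2}=\frac{\Im(\ell(s)+\ell(t)-2\ell_*)}{h^2}+O(|h|^{2\alpha-2}).
\end{align*}
Since $\Im\ell(t)=t+\pi/2+\theta(t)$, the main terms are exactly $\partial_t\theta_*$ and $\partial_s\partial_t\theta_*$.
\end{proof}

\begin{lemma}\label{fourier}
Let $U$ be analytic in $\mD$ with $U'\in X_\beta$, $0<\beta<1$. Regard $U$ also as a function on $\mT$. Then for $m\ge1$,
$$
\widehat{TU}(m)=0,\qquad\widehat{TU}(-m)=-2i\,B_\theta(U',z^{m-1}).
$$
\end{lemma}

\begin{proof}
For smooth $u$, integration by parts gives $Tu=\mathcal Q(vu')-v\,\mathcal Q(u')$, where $\mathcal Q$ is the conjugation operator $e^{ipt}\mapsto-i\operatorname{sgn}(p)e^{ipt}$. For $u=e^{int}$ with $n\ge1$, this reads
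$$
Tu(s)=n\sum_p\hat v(p)\,(\operatorname{sgn}(p+n)-1)\,e^{i(p+n)s}.
$$
There are no positive frequencies. The coefficient at $-m$ is $-2in\,\hat\theta(-m-n)/(m+n)$, which agrees with the claim by \eqref{moments}. The lemma follows for the dilations $U(rz)$ by linearity, and for $U$ by dominated convergence as $r\to1$.
\end{proof}

Here is the criterion for MP-solvability on which the paper rests. The loss $\eta$ is needed only for random curves.

\begin{proposition}\label{criterion}
Let $\sigma:=\alpha+\beta<1$ and $0\le\eta<\min(\alpha,\beta)$. Suppose that $Y_\sigma\subset H_\theta(X_{\beta-\eta})$. Then $K_\gamma$ has infinite-dimensional kernel in $C^{\beta-\eta}$. If $\eta=0$, then the range of $K_\gamma:C^\beta\to C^\sigma$ has finite codimension.
\end{proposition}

\begin{proof}
Let $\mathcal Z:=\{u\in C^{\beta-\eta}:Tu\in C^\sigma\}$, a Banach space with the graph norm. When $\eta=0$ we have $\mathcal Z=C^\beta$, by Lemma \ref{kernels}.

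Given $w\in C^\sigma$, the function $y(\zeta):=\frac i2\sum_{m\ge1}\hat w(-m)\zeta^m$ lies in $Y_\sigma$ by Privalov's theorem. Choose $U$ with $U'\in X_{\beta-\eta}$ and $H_\theta U'=y$. By Lemma \ref{fourier}, $T(U+\overline U)-w$ is constant. So the range of $T:\mathcal Z\to C^\sigma$ has codimension at most one, and in particular is closed.

Next choose $k\in X_{\beta-\eta}$ with $H_\theta k(\zeta)=\zeta$. Then $k\ne0$, and $B_\theta(k,z^m)=0$ for all $m\ge1$. Hence $H_\theta(z^jk)=0$ for all $j\ge1$. Let $U_j$ be the primitive of $z^jk$ vanishing at $0$. The functions $U_j+\overline{U_j}\in\mathcal Z$ are linearly independent, and $T$ maps them to constants. Thus $\ker T$ is infinite-dimensional, and $T:\mathcal Z\to C^\sigma$ is semi-Fredholm of index $+\infty$.

Since $\eta<\alpha$, there is $\kappa\le2\alpha$ with $\sigma<\kappa+\beta-\eta<1$. By Lemmas \ref{decomp} and \ref{kernels}, $K_\gamma-T$ maps $C^{\beta-\eta}$ boundedly into $C^{\kappa+\beta-\eta}$. It is therefore compact from $\mathcal Z$ to $C^\sigma$. A compact perturbation of a semi-Fredholm operator is semi-Fredholm with the same index \cite[Theorem IV.5.26]{Kato}. So $K_\gamma:\mathcal Z\to C^\sigma$ has index $+\infty$, as required.
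\end{proof}

\section{MP-solvable curves are generic below $C^2$}\label{sec4}

In this section we fix $0<\alpha<1$ and $0<\beta<(1-\alpha)/2$, and put $\sigma:=\alpha+\beta$. Our goal is the following theorem.

\begin{theorem}\label{hankel}
The set of $\mu\in L^\infty_\alpha$ for which $H_\mu:X_\beta\to Y_\sigma$ is surjective is open and dense.
\end{theorem}

Let $\Lambda$ and $C_0$ be as in Lemma \ref{atoms}. The inequality $\alpha+2\beta<1$ allows us to fix a number $\tau$ with
$$
\beta+\alpha/2<\tau<1/2 .
$$
In view of Lemma \ref{atoms}, we try to solve $B_\mu(k,\cdot)=E_a$ approximately for each $a\in\Lambda$, and then to add up the solutions.

\subsection{A rank-one alternative}

Norms without a subscript refer to $A^2_\alpha$ or to its dual.

\begin{definition}
The point $a\in\mD$ is \emph{$(M,\eps)$-reachable} for $\mu$ if there is $k\in A^2_\alpha$ with $\|k\|\le M$ and $\|B_\mu(k,\cdot)-E_a\|\le\eps$.
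\end{definition}

The functionals within distance $\eps$ of $\{B_\mu(k,\cdot):\|k\|\le M\}$ form a convex, balanced, weakly compact set. By the separation theorem, $a$ fails to be $(M,\eps)$-reachable if and only if there is a unit vector $l$ with
\begin{equation}\label{witness}
|E_a(l)|>\eps+M\|B_\mu(\cdot,l)\| .
\end{equation}

Let $\nu_a:=16\,d(a)^\alpha\,\mathbf 1_{D_a}$. Then $\|\nu_a\|_{(\alpha)}\le32$, and the mean value property gives
$$
B_{\nu_a}(k,l)=E_a(k)E_a(l).
$$

\begin{lemma}\label{alternative}
Let $\mu\in L^\infty_\alpha$, $a\in\mD$ and $\delta,\eps>0$. Then $a$ is $(2/(\delta\eps),\eps)$-reachable for at least one of $\mu$ and $\mu+\delta\nu_a$.
\end{lemma}

\begin{proof}
Put $M:=2/(\delta\eps)$. If the claim fails, let $l_0$ and $l_1$ be unit vectors satisfying \eqref{witness} for $\mu$ and for $\mu+\delta\nu_a$ respectively. By the symmetry of $B_\mu$,
$$
\delta|E_a(l_0)E_a(l_1)|=|B_{\mu+\delta\nu_a}(l_0,l_1)-B_\mu(l_1,l_0)|\le\frac{|E_a(l_0)|+|E_a(l_1)|}M .
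$$
Since $|E_a(l_j)|>\eps$, dividing by $|E_a(l_0)E_a(l_1)|$ gives $\delta<2/(M\eps)=\delta$, which is absurd.
\end{proof}

Note that the bound does not involve the norm of $\mu$, and that it is linear in $1/\delta$. Both facts are essential below.

\subsection{Local solutions}

We now trade Hilbert space estimates for pointwise ones.

\begin{lemma}\label{truncation}
There is $C_1=C_1(\alpha)\ge1$ with the following property. If $a$ is $(M,\eps)$-reachable for $\mu$, then there are an analytic function $k$ and a measurable function $e$ such that
\begin{equation}\label{local}
B_\mu(k,l)=E_a(l)+\int el\,dA\qquad(l\in H^\infty),
\end{equation}
and
$$
|k|\le C_1M\,d^{-1-\alpha/2}\rho_a^{1/2},\qquad|e|\le C_1\eps\,d^{-1+\alpha/2}\rho_a^{1/2}.
$$
\end{lemma}

\begin{proof}
We claim that for any $k_1,k_2$ in the unit ball of $A^2_\alpha$ there is $\chi\in H^\infty$ with
$$
\chi(a)=1,\qquad|\chi k_j|\,d^{1+\alpha/2}\le C_1\rho_a^{1/2}\quad(j=1,2).
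$$
Replacing $k_j$ by $V_ak_j$ and $\chi$ by $\chi\circ\phi_a$, we may assume that $a=0$, so that $\rho_a=d$. Define
$$
F(z):=1+\int\frac{1+\bar wz}{1-\bar wz}\,\big(|k_1(w)|^2+|k_2(w)|^2\big)\,d(w)^\alpha\,dA(w).
$$
Then $1\le F(0)\le3$. The real part of the kernel is $(1-|wz|^2)/|1-\bar wz|^2$. It is positive, and it is at least $1/(4d(z))$ for $w\in D_z$. By the subharmonicity of $|k_j|^2$,
$$
\Re F(z)\ge1+\tfrac1{128}\,d(z)^{1+\alpha}|k_j(z)|^2 .
$$
Hence $\chi:=(F(0)/F)^{1/2}$ has the required properties.

By hypothesis and the Riesz representation theorem, there are $k_1,k_2$ in the unit ball with
$$
B_\mu(Mk_1,l)=E_a(l)+\eps\int\overline{k_2}\,l\,d^\alpha\,dA\qquad(l\in A^2_\alpha).
$$
Apply this to $\chi l$. We obtain \eqref{local} with $k:=M\chi k_1$ and $e:=\eps\chi\overline{k_2}d^\alpha$.
\end{proof}

\begin{definition}
A \emph{local solution of size $(M,\eps)$} for $\mu$ at $a$ is a pair $(k,e)$, with $k$ analytic, that satisfies \eqref{local} and
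$$
|k|\le M\,d^{-1-\alpha/2}\rho_a^\tau,\qquad|e|\le\eps\,d^{-1+\alpha/2}\rho_a^\tau .
$$
\end{definition}

Since $\tau<1/2$, Lemma \ref{truncation} provides a local solution of size $(C_1M,C_1\eps)$, with some decay to spare.

\begin{lemma}\label{summation}
There is $0<\eps_0<1$, independent of $\mu$, with the following property. Let $M<\infty$ and $0\le\eta<\beta$. If $\mu$ has a local solution of size $(Md(a)^{-\eta},\eps_0)$ at every $a\in\Lambda$, then $Y_\sigma\subset H_\mu(X_{\beta-\eta})$.
\end{lemma}

\begin{proof}
Multiply both members of the local solution at $a$ by $d(a)^{1+\beta+\alpha/2}/(1-\bar az)$, and call the results $k_a$ and $e_a$. Applying \eqref{local} to $d(a)^{1+\beta+\alpha/2}\,l/(1-\bar az)$, we get
$$
B_\mu(k_a,l)=d(a)^{1+\sigma}l(a)+\int e_al\,dA\qquad(l\in H^\infty).
$$
Put $p:=1+2\tau$ and $q:=1+\tau+\beta+\alpha/2$, so that $1<q-\eta\le q<p$. Then
$$
|k_a|\le Md(a)^{-\eta}d^{\beta-1}w_a,\qquad|e_a|\le\eps_0d^{\sigma-1}w_a,\qquad
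w_a(z):=\frac{d(z)^{p-q}d(a)^q}{|1-\bar az|^p}.
$$
By \eqref{FR}, we have $\sum_aw_a\le C_2$ and $\sum_ad(a)^{-\eta}w_a\le Cd^{-\eta}$. Choose $\eps_0<1$ with $C_0C_2\eps_0\le1/2$.

Let $e\in L^\infty_{\sigma-1}$, and take $\lambda_a$ from Lemma \ref{atoms}. Set $k:=\sum\lambda_ak_a$ and $\tilde e:=-\sum\lambda_ae_a$. Then $k$ is analytic,
$$
\|k\|_{(\beta-\eta-1)}\le CM\|e\|_{(\sigma-1)},\qquad\|\tilde e\|_{(\sigma-1)}\le\tfrac12\|e\|_{(\sigma-1)},
$$
and dominated convergence gives $B_\mu(k,l)=\int(e-\tilde e)l\,dA$ for polynomials $l$. Repeat with $\tilde e$ in place of $e$, and so on, and sum the resulting geometric series. This produces an element of $X_{\beta-\eta}$ that represents $e$ exactly. Now apply \eqref{weak}.
\end{proof}

\subsection{Proof of Theorem \ref{hankel}}

Surjective operators form an open set, and $\mu\mapsto H_\mu$ is continuous. It remains to prove density. Fix $\mu_0\in L^\infty_\alpha$ and $\delta>0$. Put $\eps:=\eps_0/(193C_1)$, and define $r$ by $r^{1/2-\tau}=\eps^2$.

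We split $\Lambda$ into finitely many classes $\Lambda_1,\dots,\Lambda_N$ so that any two distinct points $a,b$ of the same class satisfy
$$
D_a\cap D_b=\emptyset\qquad\text{and}\qquad\rho_a\le r\ \text{ on }D_b .
$$
This is possible because both conditions hold once $a$ and $b$ are far enough apart in the hyperbolic metric. As $\Lambda$ is separated, each of its points has only boundedly many others within that distance, so a greedy coloring works.

Let $\delta_j:=\delta\eps^{2j}$ and $M_j:=2/(\delta_j\eps)$. We define $\mu_1,\dots,\mu_N$ inductively. Given $\mu_{j-1}$, use Lemma \ref{alternative} to choose, separately for each $a\in\Lambda_j$, a number $s_a\in\{0,\delta_j\}$ such that $a$ is $(M_j,\eps)$-reachable for $\mu_{j-1}+s_a\nu_a$. Then set
$$
\mu_j:=\mu_{j-1}+\sum_{a\in\Lambda_j}s_a\nu_a .
$$
The terms of this sum have disjoint supports. Hence $\|\mu_j-\mu_{j-1}\|_{(\alpha)}\le32\delta_j$, and $\|\mu_N-\mu_0\|_{(\alpha)}\le32\delta$.

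We check that the other perturbations do not spoil the choice made at a point $a\in\Lambda_j$. Let $(k,e)$ be given by Lemma \ref{truncation} for $\mu_{j-1}+s_a\nu_a$, and write
$$
\mu_N=\mu_{j-1}+s_a\nu_a+\nu'+\nu'',\qquad\nu':=\sum_{b\in\Lambda_j\setminus\{a\}}s_b\nu_b,\qquad\nu'':=\mu_N-\mu_j .
$$
The term $\nu'$ is far from $a$: we have $|\nu'|\le32\delta_jd^\alpha$, and $\rho_a^{1/2}\le\eps^2\rho_a^\tau$ wherever $\nu'\ne0$. The term $\nu''$ is small: we have $|\nu''|\le64\eps^2\delta_jd^\alpha$. Therefore
$$
|(\nu'+\nu'')k|\le96\eps^2\delta_j\cdot C_1M_j\,d^{-1+\alpha/2}\rho_a^\tau=192C_1\eps\,d^{-1+\alpha/2}\rho_a^\tau .
$$
It follows that $(k,\,e+(\nu'+\nu'')k)$ is a local solution for $\mu_N$ at $a$, of size $(C_1M_N,\eps_0)$. This holds for all $a\in\Lambda$, so $H_{\mu_N}$ is surjective by Lemma \ref{summation} with $\eta=0$. Since $\delta$ was arbitrary, the proof is complete. \qed

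\subsection{Proof of Theorems \ref{mainthm}(i) and \ref{mainthm2}(i)}

Let $\cU_\beta$ be the set of $\gamma\in\cJ^{1,\alpha}$ whose tangent angle $\theta$ makes $H_\theta:X_\beta\to Y_\sigma$ surjective. By Proposition \ref{criterion} and Lemma \ref{matching}, these curves have all the properties claimed. The set $\cU_\beta$ is open, because $\theta\in C^\alpha$ depends continuously on $\gamma$, up to irrelevant constants.

To prove density, fix $\gamma$. By Theorem \ref{hankel} and Lemma \ref{symbols}, there are real $\theta_1$ of arbitrarily small $C^\alpha$ norm for which $H_{\theta+\theta_1}$ is surjective. Define $\tilde\gamma$ by $\tilde\gamma(0)=\gamma(0)$ and
$$
\tilde\gamma':=\gamma'e^{i\theta_1}\big(1+\Re(\bar c\gamma')\big),
$$
where $c\in\mC$ must be chosen so that $\int\tilde\gamma'\,dt=0$.

The real-linear map $c\mapsto\int\gamma'\Re(\bar c\gamma')\,dt$ is invertible. Indeed, its quadratic form $\int(\Re\bar c\gamma')^2\,dt$ is positive definite, as $\Gamma$ does not lie in a line. The map remains invertible when a factor $e^{i\theta_1}$ with small $\theta_1$ is inserted. Since $\int\gamma'e^{i\theta_1}\,dt=O(\|\theta_1\|_\infty)$, there is a solution $c=O(\|\theta_1\|_\infty)$. Thus $\tilde\gamma\to\gamma$ in $C^{1,\alpha}$ as $\theta_1\to0$. For small $\theta_1$, the curve $\tilde\gamma$ lies in $\cJ^{1,\alpha}$ and has tangent angle $\theta+\theta_1$. Hence $\tilde\gamma\in\cU_\beta$. \qed

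\section{Curves without regular matching pairs}\label{sec5}

The exponent $(1-\alpha)/2$ is the one at which the natural symmetric form of $K_\gamma$ becomes bounded.

\begin{lemma}\label{form}
Let $0<\alpha\le1$ and $\gamma\in\cJ^{1,\alpha}$. The form $b(u_1,u_2):=\int u_1'\,K_\gamma u_2\,ds$ on real trigonometric polynomials is symmetric and extends to a bounded form on $W^{(1-\alpha)/2}$.
\end{lemma}

\begin{proof}
Symmetry follows from Lemma \ref{kernels}(ii). Write $u_j=\hat u_j(0)+U_j+\overline{U_j}$, where $U_j$ is a polynomial vanishing at $0$. Lemma \ref{fourier} gives
$$
\int u_1'\,Tu_2\,ds=8\pi\Re B_\theta(U_1',U_2').
$$
This is bounded as required, since $B_\theta$ is bounded on $A^2_\alpha$ and $\|U_j'\|^2\le C\sum_{n\ge1} n^{1-\alpha}|\hat u_j(n)|^2$.

By Lemmas \ref{decomp} and \ref{kernels}(ii), the rest of $b$ is at most
$$
C\iint|u_1(s)-u_1(t)|\,|u_2(s)-u_2(t)|\,|s-t|^{2\alpha-2}\,ds\,dt .
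$$
If $\alpha=1$, this is bounded on $L^2=W^0$. If $\alpha<1$, use $|s-t|^{2\alpha-2}\le C|s-t|^{-1-(1-\alpha)}$ and the Cauchy--Schwarz inequality.
\end{proof}

By continuity, the formula defining $b$ remains valid when $u_1$ is a trigonometric polynomial and $u_2\in W^{(1-\alpha)/2}$.

Theorems \ref{mainthm}(ii) and \ref{mainthm2}(ii) follow from Lemma \ref{matching} and the next proposition, because $C^\beta\subset W^{\beta_0}$ for $\beta>\beta_0$.

\begin{proposition}\label{meager}
Let $n\ge1$, $0<\alpha\le1$ and $\beta_0:=\max(0,1-(n+\alpha)/2)$. The set of $\gamma\in\cJ^{n,\alpha}$ for which $K_\gamma$ is not injective on $W^{\beta_0}$ is meager.
\end{proposition}

\begin{proof}
For $a\notin\Gamma$, put $m_a(\gamma,u):=\int u\gamma'/(\gamma-a)^2\,dt$. Suppose that $K_\gamma u=0$ and that $m_a(\gamma,u)=0$ for all $a\in\mQ+i\mQ$ off $\Gamma$. Then the Cauchy integral of $u$ is a constant $c$ in $\Omega$ and vanishes in $\Omega^*$. The Cauchy integral of $u-c$ thus vanishes off a set of zero area, so $u=c$. Since $K_\gamma1=1$, we get $u=0$.

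For $a,\xi\in\mQ+i\mQ$ with $\xi\ne0$, let $\cS(a,\xi)$ be the set of $\gamma$ with $a\notin\Gamma$ for which some real $u$ satisfies
$$
K_\gamma u=0,\qquad\|u\|_{W^{\beta_0}}\le1,\qquad|m_a(\gamma,u)-\xi|\le|\xi|/10 .
$$
By the previous paragraph, it suffices to show that each $\cS(a,\xi)$ is nowhere dense.

The set $\cS(a,\xi)$ is relatively closed in the open set $\{\gamma:a\notin\Gamma\}$. Indeed, if $\gamma_j\to\gamma$, then the kernels of $K_{\gamma_j}$ converge locally uniformly off the diagonal and are uniformly $O(|s-t|^{\alpha-1})$. So $K_{\gamma_j}\to K_\gamma$ in the operator norm of $L^2$, and we may pass to a weak limit of the functions $u$.

We show that $\cS(a,\xi)$ has empty interior. Let $\gamma\in\cS(a,\xi)$, with corresponding function $u_1$. Put $p:=1/(\gamma-a)$ and $c:=i\bar\xi^2/|\xi|^2$, and consider Schiffer's variation $\gamma_\eps:=\gamma+\eps cp$. It tends to $\gamma$ in $C^{n,\alpha}$ as $\eps\to0^+$, and
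$$
\gamma_\eps(t)-\gamma_\eps(s)=(\gamma(t)-\gamma(s))\,(1-\eps c\,p(s)p(t)).
$$
Suppose that $\gamma_\eps\in\cS(a,\xi)$, with corresponding function $u_2$. Then $w:=(K_{\gamma_\eps}-K_\gamma)u_2=-K_\gamma u_2$ is continuously differentiable, and
$$
w'(s)=-\frac\eps\pi\int u_2(t)\,\Im\frac{c\,p'(s)p'(t)}{(1-\eps c\,p(s)p(t))^2}\,dt .
$$
Let $b$ be the form of $\gamma$. It is bounded on $W^{\beta_0}$ by Lemma \ref{form}, applied with exponent $1$ when $n\ge2$. For trigonometric polynomials $u$ we have $b(u,u_1)=0$ and $b(u,u_2)=\int uw'\,ds$. By density these identities hold for all $u\in W^{\beta_0}$. By symmetry,
$$
0=b(u_2,u_1)=b(u_1,u_2)=-\frac\eps\pi\Im\big(c\,m_a(\gamma,u_1)\,m_a(\gamma,u_2)\big)+O(\eps^2),
$$
with a constant independent of $u_2$. For small $\eps$, both numbers $m_a(\gamma,u_j)$ lie within $|\xi|/5$ of $\xi$. The imaginary part above is then at least $|\xi|^2/2$, which is a contradiction. Hence $\gamma_\eps\notin\cS(a,\xi)$ for all small $\eps>0$.
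\end{proof}

\begin{proof}[Proof of Corollary \ref{mainc}]
Take $\gamma\in\cU_\beta$ such that $K_\gamma$ is injective on $W^{(1-\alpha)/2}$. The first assertion is then immediate.

Suppose that $\psi\in L^2$ is real and $K_\gamma^*\psi=0$. Since $K_\gamma1=1$, the mean of $\psi$ is zero, so $\psi=u'$ with $u\in W^1$. For every trigonometric polynomial $w$,
$$
0=\int u'K_\gamma w\,ds=b(u,w)=b(w,u)=\int w'K_\gamma u\,ds .
$$
So $K_\gamma u$ is a constant $c$, and $K_\gamma(u-c)=0$. This forces $u=c$ and $\psi=0$.

Thus $K_\gamma^*$ is injective on $L^2$, and all its root vectors belong to non-zero eigenvalues. They therefore lie in the range of $K_\gamma^*$, which is orthogonal to the infinite-dimensional space $\ker K_\gamma$.
\end{proof}

\section{Proof of Theorem \ref{examples}}\label{sec6}

The curve defined by \eqref{G} has tangent angle $\theta(t)=\Im\log G'(e^{it})$. By \eqref{moments},
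\begin{equation}\label{Gmoments}
\int\mu_\theta z^{n-2}\,dA=\frac{c_n}{2in}\qquad(n\ge2).
\end{equation}

\subsection{Weierstrass curves}

Let $N_j:=q^j$ and $\sigma:=\alpha+\beta$. The function $\log G'$ is H\"older continuous of order $\alpha$ and bounded by $1/(q^\alpha-1)$. So $\gamma\in\cJ^{1,\alpha}$ for large $q$. We construct an approximate right inverse of $H_\theta$. The constants below do not depend on $q\ge2$.

Let $y\in Y_\sigma$ have norm $1$. Taking differences of Fej\'er means, write $y=\sum_{j\ge1}y_j$. Here $y_j$ is a polynomial of degree at most $N_j/2$, with $y_j(0)=0$ and $\|y_j\|_\infty\le CN_{j-1}^{-\sigma}$. Put
$$
k_j(z):=2iN_j^{1+\alpha}z^{N_j-1}y_j(1/z),\qquad Qy:=\sum_{j\geq1}k_j .
$$
We have $|k_j(z)|\le Cq^\sigma N_j^{1-\beta}|z|^{N_j/2-1}$, so $Q:Y_\sigma\to X_\beta$ is bounded. By \eqref{Gmoments},
$$
H_\theta k_j(w)=\sum_{p\ge j}(N_j/N_p)^{1+\alpha}\,w^{N_p-N_j}y_j(w).
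$$
The terms with $p<j$ are absent because $N_p\le N_j/2$. Hence $H_\theta Qy-y=\sum_{p\ge2}r_p$, where $r_p$ is a polynomial of degree at most $N_p$ and
$$
\|r_p\|_\infty\le C\sum_{j<p}(N_j/N_p)^{1+\alpha}N_{j-1}^{-\sigma}\le Cq^{\alpha+2\beta-1}N_p^{-\sigma}.
$$
Bernstein's inequality and the bound $\sum_pN_p^{-\sigma}\min(1,N_ph)\le Ch^\sigma$ now give $\|H_\theta Q-I\|\le Cq^{\alpha+2\beta-1}$ on $Y_\sigma$. This is less than $1$ for large $q$. Then $H_\theta$ is surjective, that is, $\gamma\in\cU_\beta$. \qed

\subsection{Gaussian curves}

Denote the exponents in the statement by $\alpha_*$ and $\beta_*$. Choose $\eta>0$ so small that $\alpha:=\alpha_*-\eta/2$ and $\beta:=\beta_*+\eta$ satisfy $\eta<\alpha$ and $\alpha+2\beta<1$. We use the notation of Section \ref{sec4} for these exponents, and put $\eps:=\eps_0/C_1$. Almost surely $\log G'$ is H\"older continuous of order $\alpha$ on $\mT$; see \cite[Chapter 7]{Kah}.

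We claim that for each integer $N\ge1$ and all $a\in\mD$ and $M>0$,
\begin{equation}\label{tail}
\mathbb P\big(a\text{ is not $(M,\eps)$-reachable for }\mu_\theta\big)\le C_N\,M^{-2N}d(a)^{-N\eta}.
\end{equation}
The event is measurable, since \eqref{witness} need only be tested on a countable dense set of unit vectors.

Fix distinct points $x_1,\dots,x_N$ so close to $0$ that $\|E_{x_j}-E_0\|\le\eps/2$, and put $b_j:=\phi_a(x_j)$. Using the isometry $V_a$, we see that
\begin{equation}\label{near}
|E_{b_j}(l)|\ge|E_a(l)|-\eps/2\qquad(\|l\|=1).
\end{equation}
Define linearly independent vectors $h_j\in\ell^2$ by
$$
h_j(n):=2i\,c^{-1}n^{3/2+\alpha_*}d(b_j)^{2+\alpha}\,b_j^{n-2}\qquad(n\ge2).
$$
Then $\|h_j\|_{\ell^2}\le Cd(b_j)^{\alpha-\alpha_*}\le Cd(a)^{-\eta/2}$. By \eqref{Gmoments}, adding $\xi h_j$ to the sequence $Z=(Z_n)$ adds $\xi E_{b_j}(k)E_{b_j}(l)$ to $B_\theta(k,l)$.

Projecting orthogonally onto the span of the $h_j$, write $Z=Z^\perp+\sum_j\xi_jh_j$. The Gaussian vector $\xi\in\mC^N$ is independent of $Z^\perp$. Its density is at most the Gram determinant of the $h_j$, which is at most $\prod\|h_j\|^2\le Cd(a)^{-N\eta}$. To prove \eqref{tail}, it therefore suffices to show the following: for fixed $Z^\perp$, the set of $\xi$ for which $a$ is not $(M,\eps)$-reachable has diameter at most $C/M$.

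Let $\xi$ and $\xi'$ belong to this set. Let $B$ and $B'$ be the corresponding forms, and let $l$ and $l'$ be unit vectors satisfying \eqref{witness} for them. Then $\|B(\cdot,l)\|$ and $\|B'(\cdot,l')\|$ are at most $C/M$. The Blaschke product $\chi_j:=\prod_{p\ne j}\phi_{b_p}$ vanishes at $b_p$ for $p\ne j$. Moreover, $|\chi_j(b_j)|$ is a positive number that does not depend on $a$. Since our forms depend only on the product of their arguments,
$$
(\xi_j-\xi_j')\,\chi_j(b_j)\,E_{b_j}(l)E_{b_j}(l')=B(\chi_jl',l)-B'(\chi_jl,l').
$$
The right side is $O(1/M)$. By \eqref{witness} and \eqref{near}, $|E_{b_j}(l)|$ and $|E_{b_j}(l')|$ exceed $\eps/2$. Hence $|\xi_j-\xi_j'|\le C/M$, and \eqref{tail} follows.

Now take $N\ge2/\eta$, apply \eqref{tail} with $Md(a)^{-\eta}$ in place of $M$, and sum over $a\in\Lambda$. The probability that some $a\in\Lambda$ fails to be $(Md(a)^{-\eta},\eps)$-reachable is at most
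$$
CM^{-2N}\sum_{a\in\Lambda}d(a)^2\le CM^{-2N}.
$$
So almost surely there is an $M$ that works for all $a\in\Lambda$. Lemmas \ref{truncation} and \ref{summation} then give $Y_\sigma\subset H_\theta(X_{\beta-\eta})$. If $\gamma$ is a Jordan curve, then $\gamma\in\cJ^{1,\alpha}$. Proposition \ref{criterion} and Lemma \ref{matching} provide infinitely many independent matching pairs of class $C^{\beta-\eta}=C^{\beta_*}$. \qed

\section{Conclusion and open problems}\label{sec7}

Theorem \ref{mainthm} answers Question \ref{mainq} in the H\"older scale. It concerns the full space $C^{1,\alpha}$, in which smooth curves are not dense. In the closure of the smooth curves, MP-solvable curves form a meager set. Indeed, the sets $\cS(a,\xi)$ defined with the $L^2$ norm are still relatively closed, and the proof of Proposition \ref{meager} shows that they miss a dense set of smooth curves. On the other hand, the Gaussian curves of Theorem \ref{examples}(ii) with exponent between $\alpha$ and $1$ lie in this closure, and they are almost surely MP-solvable. So category and measure disagree there.

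Our results do not decide the matching problem for every individual curve, and the construction does not produce analytic curves. It also uses the compactness of $K_\gamma-T$, which leaves open the other end of the scale.

\begin{question}
Is a generic Jordan curve MP-solvable in the bi-Lipschitz topology?
\end{question}

Ebenfelt, Khavinson and Shapiro also asked about the injectivity of the double layer operator in higher dimensions \cite[Section 4]{EKS}. Lemma \ref{alternative} only requires a symmetric form. Lemmas \ref{truncation} and \ref{summation}, however, rely on multiplication by analytic functions.

\begin{question}
Let $n\ge3$ and $0<\alpha<1$. Does the double layer operator of a generic $C^{1,\alpha}$ hypersurface in $\mR^n$ have a non-trivial kernel in $L^2$?
\end{question}

\begin{thebibliography}{99}

\bibitem{Ab}
E.~V. Abakumov.
\newblock Cyclicity and approximation by lacunary power series.
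\newblock {\em Michigan Math. J.}, 42:277--299, 1995.

\bibitem{AHMR}
A.~Aleman, M.~Hartz, J.~E. McCarthy, and S.~Richter.
\newblock Factorizations induced by complete Nevanlinna--Pick factors.
\newblock {\em Adv. Math.}, 335:372--404, 2018.

\bibitem{ARR}
A.~Aleman, S.~Richter, and W.~T. Ross.
\newblock Pseudocontinuations and the backward shift.
\newblock {\em Indiana Univ. Math. J.}, 47:223--276, 1998.

\bibitem{AKMP1}
K.~Ando, H.~Kang, Y.~Miyanishi, and M.~Putinar.
\newblock Spectral analysis of Neumann--Poincar\'e operator.
\newblock arXiv:2003.14387.

\bibitem{AKMP2}
K.~Ando, H.~Kang, Y.~Miyanishi, and M.~Putinar.
\newblock Generic properties of the Neumann--Poincar\'e operator: simplicity of eigenvalues and cyclic vectors.
\newblock arXiv:2312.11916.

\bibitem{BCGJ}
C.~J. Bishop, L.~Carleson, J.~B. Garnett, and P.~W. Jones.
\newblock Harmonic measures supported on curves.
\newblock {\em Pacific J. Math.}, 138:233--236, 1989.

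\bibitem{BW}
A.~Browder and J.~Wermer.
\newblock A method for constructing Dirichlet algebras.
\newblock {\em Proc. Amer. Math. Soc.}, 15:546--552, 1964.

\bibitem{CR}
R.~R. Coifman and R.~Rochberg.
\newblock Representation theorems for holomorphic and harmonic functions in $L^p$.
\newblock {\em Ast\'erisque}, 77:11--66, 1980.

\bibitem{Do}
S.~K. Donaldson.
\newblock Symplectic submanifolds and almost-complex geometry.
\newblock {\em J. Differential Geom.}, 44:666--705, 1996.

\bibitem{DSS}
R.~G. Douglas, H.~S. Shapiro, and A.~L. Shields.
\newblock Cyclic vectors and invariant subspaces for the backward shift operator.
\newblock {\em Ann. Inst. Fourier}, 20:37--76, 1970.

\bibitem{EKS}
P.~Ebenfelt, D.~Khavinson, and H.~S. Shapiro.
\newblock An inverse problem for the double layer potential.
\newblock {\em Comput. Methods Funct. Theory}, 1:387--401, 2001.
\newblock Numbering as in arXiv:math/0108200.

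\bibitem{HKZ}
H.~Hedenmalm, B.~Korenblum, and K.~Zhu.
\newblock {\em Theory of Bergman spaces}.
\newblock Springer, New York, 2000.

\bibitem{HRS}
H.~Hedenmalm, S.~Richter, and K.~Seip.
\newblock Interpolating sequences and invariant subspaces of given index in the Bergman spaces.
\newblock {\em J. Reine Angew. Math.}, 477:13--30, 1996.

\bibitem{Kah}
J.-P. Kahane.
\newblock {\em Some random series of functions}.
\newblock Cambridge University Press, second edition, 1985.

\bibitem{Kato}
T.~Kato.
\newblock {\em Perturbation theory for linear operators}.
\newblock Springer, Berlin, second edition, 1976.

\bibitem{KPS}
D.~Khavinson, M.~Putinar, and H.~S. Shapiro.
\newblock Poincar\'e's variational problem in potential theory.
\newblock {\em Arch. Ration. Mech. Anal.}, 185:143--184, 2007.

\bibitem{LPY}
K.~Lazebnik, P.-O. Paris\'e, and M.~Younsi.
\newblock Rational lemniscates and the matching problem.
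\newblock arXiv:2507.03547.

\bibitem{Mu}
N.~I. Muskhelishvili.
\newblock {\em Singular integral equations}.
\newblock Noordhoff, Groningen, 1953.

\bibitem{SW}
B.~Simon and T.~Wolff.
\newblock Singular continuous spectrum under rank one perturbations and localization for random Hamiltonians.
\newblock {\em Comm. Pure Appl. Math.}, 39:75--90, 1986.

\end{thebibliography}

\end{document}
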